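\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\N{{\mathbb N}}
\newcommand\gH{{\mathfrak H}}
\newcommand\gK{{\mathfrak K}}
\newcommand\gN{{\mathfrak N}}
\newcommand\gS{{\mathfrak S}}
\newcommand\cA{{\mathcal A}}
\newcommand\cD{{\mathcal D}}
\newcommand\cE{{\mathcal E}}
\newcommand\cF{{\mathcal F}}
\newcommand\cG{{\mathcal G}}
\newcommand\cH{{\mathcal H}}
\newcommand\cK{{\mathcal K}}
\newcommand\cL{{\mathcal L}}
\newcommand\gl{{\lambda}}
\newcommand\gs{{\sigma}}
\newcommand\gG{{\Gamma}}
\newcommand\wt{\widetilde}
\newcommand\wh{\widehat}
\newcommand\ess{{\rm ess}}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\ran{ran}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\DeclareMathOperator*\slim{s-lim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
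\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Sturm-Liouville operators with operator potentials:\\
classification of realizations and\\ the Weyl-von Neumann problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the self-adjoint realizations of the expression
\[
\cA=-\frac{d^2}{dx^2}+T
\]
in $L^2(\R_+,\cH)$, where $T=T^*\ge0$ and $\dim\cH=\infty$. Malamud and Neidhardt proved that every realization contains a copy of the Dirichlet realization $A^D$. We determine what else it can contain. If $T$ is unbounded, then the realizations are, up to unitary equivalence, exactly the operators $A^D\oplus R$ with an arbitrary self-adjoint $R$. If $T$ is bounded and has finitely many eigenvalues above its essential spectrum, then the same holds with one counting condition on $R$. Further, for every $T$ and every realization $\wt A$ we find all absolutely continuous parts of realizations whose resolvent differs from that of $\wt A$ by a compact operator. Each of them is attained by a perturbation which is arbitrarily small in any Schatten class $\gS_p$, $p>1$. This gives a necessary and sufficient condition for the stability of the absolutely continuous part. The condition is always satisfied by the Neumann realization. Schr\"odinger operators in a half-space serve as an application.
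\end{abstract}

\tableofcontents

\section{Introduction}

Throughout the paper $\cH$ is a separable Hilbert space of infinite dimension and $T=T^*\ge0$ is an operator in $\cH$, bounded or not. With the differential expression
\begin{equation}\label{expr}
\cA:=-\frac{d^2}{dx^2}+T
\end{equation}
one associates the minimal operator $A$ in $\gH:=L^2(\R_+,\cH)$. It is the closure of the restriction of $\cA$ to
\[
\cD_0:={\rm span}\,\{\phi\otimes h:\ \phi\in W^{2,2}(\R_+),\ \phi(0)=\phi'(0)=0,\ h\in\dom(T)\}.
\]
By a \emph{realization} we always mean a self-adjoint extension of $A$. The Dirichlet, Neumann and Krein realizations are denoted by $A^D$, $A^N$ and $A^K$. We put
\[
t_0:=\inf\gs(T),\qquad t_1:=\inf\gs_\ess(T),\qquad
t_2:=\begin{cases}\sup\gs_\ess(T),& T\text{ bounded},\\ +\infty,& T\text{ unbounded},\end{cases}
\]
where $t_1=+\infty$ if $\gs_\ess(T)$ is empty. For a self-adjoint operator $L$ we write $N_L(\cdot)$ for the multiplicity function of its absolutely continuous part ($ac$-part) $L^{ac}$. This function is defined Lebesgue almost everywhere and determines $L^{ac}$ up to unitary equivalence. The operator $A^D$ is absolutely continuous with multiplicity function
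\begin{equation}\label{ND}
N_D(\gl):=\dim E_T((-\infty,\gl)).
\end{equation}
Thus $N_D$ is finite below $t_1$ and infinite above $t_1$.

Boundary value problems for \eqref{expr} go back to M.~L.~Gorbachuk \cite{Gor71}; see also the monograph \cite{GG91}. The $ac$-parts of realizations on the semi-axis were investigated by Malamud and Neidhardt. Their main result \cite[Theorem 1.2]{MN12} consists of the following assertions. The operators $A^D$, $A^N$ and $(A^K)^{ac}$ are unitarily equivalent. They are $ac$-minimal, that is, $N_{\wt A}\ge N_D$ a.e.\ for every realization $\wt A$. Equality holds a.e.\ on $[t_0,\infty)$ for all $\wt A$ if and only if $t_0=t_1$. Finally, $\wt A^{ac}$ is unitarily equivalent to $A^D$ if the resolvent of $\wt A$ differs by a compact operator from that of $A^D$ or $A^K$, or from that of $A^N$ under the additional hypothesis $t_0=t_1$.

Two questions remain. Which self-adjoint operators actually occur as realizations? And which realizations, besides these three, have an $ac$-part that is stable under compact perturbations?

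The first question belongs to the inverse spectral theory of extensions, which was started by Krein \cite{Kre47} and developed in \cite{BNW93,ABN98,Bra04,ABMN05}; for recent work see \cite{BK22,Mic23}. Its strongest general result is due to Brasche \cite[Theorem 27]{Bra04}: if a symmetric operator has a gap and infinite deficiency indices, then the part of a self-adjoint extension \emph{inside the gap} can be prescribed at will. This theorem is used in \cite{MN12} to raise the multiplicity above $N_D$. It does not describe the extension outside the gap, so it does not give a classification. Our first theorem describes the whole operator.

\begin{theorem}\label{th1}
Let $T=T^*\ge0$ act in the infinite dimensional space $\cH$. Then the following holds:

{\rm(i)} Every realization is unitarily equivalent to $A^D\oplus R$, where $R$ is a self-adjoint operator satisfying
\begin{equation}\label{count}
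\dim E_R([\gl,\infty))\le\dim E_T((\gl,\infty)),\qquad\gl\in\R.
\end{equation}

{\rm(ii)} Conversely, let $R$ be a self-adjoint operator in a separable space. If $R$ satisfies \eqref{count} and $\dim E_R([t_2,\infty))<\infty$, then $A^D\oplus R$ is unitarily equivalent to a realization.

{\rm(iii)} If $T$ is unbounded, then up to unitary equivalence the realizations are exactly the operators $A^D\oplus R$ with an arbitrary self-adjoint $R$. If $T$ is bounded and has finitely many eigenvalues above $t_2$, then they are exactly the operators $A^D\oplus R$ with $R$ subject to \eqref{count}.

{\rm(iv)} For every $T$, a measurable function $N:\R\to\{0,1,\dots,\infty\}$ coincides a.e.\ with $N_{\wt A}$ for some realization $\wt A$ if and only if $N\ge N_D$ a.e.
\end{theorem}

One case is not settled completely. If $T$ is bounded and has infinitely many eigenvalues above $t_2$, then we do not determine which infinite sequences of eigenvalues in $[t_2,\infty)$ can occur together with a given part below $t_2$. Condition \eqref{count} alone is not sufficient there, cf.\ Remark \ref{rem.ex}.

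The answer to the second question, which is complete for all $T$, involves the following set. Let $P_{\le a}$ be the projection $I\otimes E_T((-\infty,a])$ in $\gH$.

\begin{definition}\label{defSigma}
The \emph{boundary essential spectrum} $\Sigma(\wt A)$ of a realization $\wt A$ is the set of all $\gl<t_1$ for which there are unit vectors $f_n\in\dom(\wt A)$ such that $f_n\to0$ weakly and
\[
\|(\wt A-\gl)f_n\|\to0,\qquad \|P_{\le a}f_n\|\to0\quad\text{for every } a<t_1 .
\]
\end{definition}

If $t_0=t_1$, then $\Sigma(\wt A)$ is just $\gs_\ess(\wt A)\cap(-\infty,t_0)$. Lemma \ref{lem.dec} gives a similar description in general.

\begin{theorem}\label{th2}
Let $\wt A$ be any realization and let $N:\R\to\{0,1,\dots,\infty\}$ be measurable. Then the following statements are equivalent:

{\rm(i)} There is a realization $\wh A$ with $N_{\wh A}=N$ a.e.\ and
\begin{equation}\label{comp}
(\wh A-i)^{-1}-(\wt A-i)^{-1}\in\gS_\infty(\gH).
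\end{equation}

{\rm(ii)} For every $p>1$ and $\varepsilon>0$ there is a realization $\wh A$ with $N_{\wh A}=N$ a.e.\ and
$\|(\wh A-i)^{-1}-(\wt A-i)^{-1}\|_p<\varepsilon$.

{\rm(iii)} $N\ge N_D$ a.e.\ on $\R$, and $N=N_D$ a.e.\ on $\R\setminus\Sigma(\wt A)$.
\end{theorem}

\begin{corollary}\label{cor1}
The $ac$-parts of all realizations $\wh A$ satisfying \eqref{comp} are unitarily equivalent to $\wt A^{ac}$ if and only if $\Sigma(\wt A)$ has Lebesgue measure zero. In this case they are unitarily equivalent to $A^D$. The condition is satisfied by $A^D$, $A^N$ and $A^K$ for every $T$.
\end{corollary}

Thus the three sufficient conditions of \cite{MN12} are replaced by a criterion, and the hypothesis $t_0=t_1$ for the Neumann realization is removed.

In \cite{MN11} Malamud and Neidhardt asked whether the Weyl-von Neumann theorem has an analogue in which only extensions of a fixed symmetric operator are admitted as perturbations, and they showed that in general it has none. Theorem \ref{th2} says exactly how much of it survives for \eqref{expr}, as far as the $ac$-spectrum is concerned. The copy of $A^D$ can never be removed. All other $ac$-spectrum of every realization can be removed by an arbitrarily small $\gS_p$-perturbation, as the choice $N=N_D$ shows. By the Kato-Rosenblum theorem the range $p>1$ is optimal.

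The results apply to $-\Delta+q$ in a half-space. For instance, a self-adjoint operator is unitarily equivalent to a realization of the Laplacian in $\R^{n+1}_+$ if and only if its $ac$-multiplicity is infinite a.e.\ on $(0,\infty)$.

Let us comment on the proofs. For Theorem \ref{th1}(ii) we solve the equation $A^*J=JR$ for an isometry $J$ by a fixed point argument. The idea of splitting off a prescribed summand in a gap is taken from \cite{BNW93,ABN98}. The remaining summand is identified with $A^D$ by means of the Weyl function, using the multiplicity formulas of \cite{MN11}. The proof of Theorem \ref{th2} rests on two observations. In a gap, every perturbation of a spectral subspace is the compression of a perturbation acting in the deficiency subspace (Lemma \ref{lem.lift}). Moreover, the $ac$-part in an interval depends only on the compression of a Hilbert-Schmidt perturbation to that interval. The latter is a form of Birman's local trace class principle \cite{Bir68}.

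The paper is arranged as follows. Section 2 collects known facts. Section 3 contains the restrictions which every realization obeys. In Section 4 we construct realizations of prescribed spectral type and finish the proof of Theorem \ref{th1}. Section 5 is devoted to compact perturbations and to the application. Two lemmas of general perturbation theory are proved in the Appendix.

\medskip\noindent
{\bf Notations.} All Hilbert spaces are separable; the zero space is allowed. The bounded operators from $\cK_1$ to $\cK_2$ form $[\cK_1,\cK_2]$, and $[\cK]:=[\cK,\cK]$. The norm of the Schatten ideal $\gS_p$ is $\|\cdot\|_p$, and $\gS_\infty$ is the ideal of compact operators. We write $E_L(\cdot)$ for the spectral measure of $L=L^*$, $\dim E_L(\delta)$ for the rank of $E_L(\delta)$, and $\cong$ for unitary equivalence. The projection onto a subspace $\cE$ is $P_\cE$. References to \cite{MN12} follow the numbering of the arXiv version.

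\section{Preliminaries}

\subsection{Direct sums and special realizations}\label{sec.sums}

If a subspace $\cG\subset\cH$ reduces $T$, then $L^2(\R_+,\cG)$ reduces $A$, $A^*$, $A^D$, $A^N$ and $A^K$. The parts are the corresponding operators for the potential $T\upharpoonright\cG$; for $A^K$ see \cite[Corollary 3.5]{MN12}. For a Borel set $\delta$ we put $P_\delta:=I\otimes E_T(\delta)$ and $\gH_\delta:=\ran(P_\delta)$, and we denote the parts in $\gH_\delta$ by $A_\delta$, $A^D_\delta$, etc. The subscripts $\le a$ and $>a$ stand for the obvious half-lines. Note that $A_{>a}\ge a$ and $A^D_{>a}\ge a$.

We use the following facts from \cite[Section 4, Theorem 5.6, Appendix A.2]{MN12}. The deficiency indices of $A_\delta$ are both equal to $\dim E_T(\delta)$. If $T$ is bounded, then $\dom(A^*)=W^{2,2}(\R_+,\cH)$ and $A^*f=-f''+Tf$. For any $T$ one has $A^D=l_D\otimes I+I\otimes T$, where $l_D$ is $-d^2/dx^2$ in $L^2(\R_+)$ with the Dirichlet condition, and $A^D$ is absolutely continuous with multiplicity \eqref{ND}. Moreover,
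\begin{equation}\label{NK}
\gs(A^N)=[t_0,\infty),\qquad\gs(A^K)\subset\{0\}\cup[t_0,\infty).
\end{equation}

\subsection{Boundary triplets and Weyl functions}

A boundary triplet $\{\cG,\gG_0,\gG_1\}$ for $A^*$ consists of a Hilbert space $\cG$ and a surjective map $(\gG_0,\gG_1):\dom(A^*)\to\cG\oplus\cG$ such that
\[
(A^*f,g)-(f,A^*g)=(\gG_1f,\gG_0g)-(\gG_0f,\gG_1g),
\]
cf.\ \cite{GG91,DM91}. The operator $A_0:=A^*\upharpoonright\ker(\gG_0)$ is self-adjoint. The $\gamma$-field and the Weyl function are $\gamma(z):=(\gG_0\upharpoonright\ker(A^*-z))^{-1}$ and $M(z):=\gG_1\gamma(z)$.

Let $\cE\subset\cG$ be a closed subspace, $B=B^*\in[\cE]$ and $M_\cE(z):=P_\cE M(z)\upharpoonright\cE$. Then
\begin{equation}\label{AEB}
A_{\cE,B}:=A^*\upharpoonright\{f\in\dom(A^*):\ \gG_0f\in\cE,\ P_\cE\gG_1f=B\gG_0f\}
\end{equation}
is self-adjoint, and for non-real $z$ Krein's formula \cite{DM91} reads
\begin{equation}\label{krein}
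(A_{\cE,B}-z)^{-1}=(A_0-z)^{-1}+\gamma(z)(B-M_\cE(z))^{-1}P_\cE\gamma(\bar z)^*.
\end{equation}

\begin{proposition}\label{prop.mult}
Let $\Omega\subset\R$ be open. Suppose that for every $\gl\in\Omega$ the norm limit $M_\cE(\gl+i0)$ exists and $B-M_\cE(\gl+i0)$ is boundedly invertible. Then $N_{A_{\cE,B}}=N_{A_0}$ a.e.\ on $\Omega$.
\end{proposition}

\begin{proof}
Both operators extend $S:=A_0\upharpoonright\{f\in\dom(A_0):P_\cE\gG_1f=0\}$, and $\{\cE,\gG_0,P_\cE\gG_1\}$ is a boundary triplet for $S^*$ with Weyl function $M_\cE$. The maximal self-adjoint summand of $S$ is common to both extensions and does not affect $M_\cE$. So we may assume that $S$ is simple. Let $D\in\gS_2(\cE)$ with $\ker(D)=\ker(D^*)=\{0\}$ and put $G:=(B-M_\cE)^{-1}$. According to \cite[Proposition 3.2, Corollary 3.3]{MN11}, for a.e.\ $\gl$
\[
N_{A_0}(\gl)=\rank\im(D^*M_\cE D)(\gl+i0),\qquad
N_{A_{\cE,B}}(\gl)=\rank\im(D^*GD)(\gl+i0).
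\]
Since $\im G=G^*(\im M_\cE)G$ and $G(\gl+i0)$ is boundedly invertible for $\gl\in\Omega$, both ranks equal $\rank\im M_\cE(\gl+i0)$.
\end{proof}

\subsection{Cayley transforms and trace class perturbations}\label{sec.cayley}

For $L=L^*$ let $U(L):=(L-i)(L+i)^{-1}=I-2i(L+i)^{-1}$. The difference $U(L_1)-U(L_2)$ has the same singular values as $2\bigl((L_1-i)^{-1}-(L_2-i)^{-1}\bigr)$.

Put $\gN_\pm:=\ker(A^*\mp i)$. The map $\wt A\mapsto U(\wt A)$ is a bijection from the realizations onto the unitary extensions of the isometry $(A-i)(A+i)^{-1}:\gN_+^\perp\to\gN_-^\perp$. In particular, if $\wt A$ is a realization and $Y=Y^*=P_{\gN_+}YP_{\gN_+}$ is bounded, then $U(\wt A)e^{iY}$ is the Cayley transform of a realization.

We need two classical theorems. If $U(L_1)-U(L_2)\in\gS_1$, then $N_{L_1}=N_{L_2}$ a.e.\ (the Kato-Rosenblum theorem in the form of Birman and Kuroda, \cite[Theorem XI.9]{RS79}). If $J$ is bounded and $L_2J-JL_1\in\gS_1$, then $e^{itL_2}Je^{-itL_1}$ converges strongly on the absolutely continuous subspace of $L_1$ as $t\to\pm\infty$ (Pearson's theorem, \cite[Theorem XI.7]{RS79}).

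\section{Spectral properties common to all realizations}

In this section $\wt A$ is an arbitrary realization.

\subsection{Wave operators}

The inequality $N_{\wt A}\ge N_D$ is known from \cite{MN12}. We give a short proof by Cook's method, which also provides wave operators. Results of this kind for half-spaces with boundary potentials were obtained in \cite{JL00,Fra03}.

\begin{proposition}\label{prop.wave}
The limits $W_\pm:=\slim_{t\to\pm\infty}e^{it\wt A}e^{-itA^D}$ exist on $\gH$. In particular, $N_{\wt A}\ge N_D$ a.e.
\end{proposition}

\begin{proof}
Let $h\in\dom(T)$, let the sine transform of $\phi$ belong to $C_0^\infty(0,\infty)$, and put $\phi_t:=e^{-itl_D}\phi$. Integration by parts in the sine integral gives $|\phi_t(x)|+|\phi_t'(x)|=O(t^{-2})$ uniformly in $x\in[0,1]$. Let $\chi$ be a smooth function which vanishes near $0$ and equals $1$ on $[1,\infty)$. For $f_t:=e^{-itA^D}(\phi\otimes h)=\phi_t\otimes e^{-itT}h$ we have $\chi f_t\in\cD_0$. Hence
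\[
\Bigl\|\frac{d}{dt}e^{it\wt A}\chi f_t\Bigr\|=\|2\chi'\phi_t'+\chi''\phi_t\|\,\|h\|=O(t^{-2}).
\]
As $\|(1-\chi)f_t\|\to0$, the limits exist on a total set and therefore everywhere. They are isometries intertwining $A^D$ and $\wt A$.
\end{proof}

\subsection{The singular part}

Let $\gK(\delta)$ be the intersection of $\ran E_{\wt A}(\delta)$ with the singular subspace of $\wt A$.

\begin{lemma}\label{lem.closed}
For every $\gl\in\R$ one has $\gK([\gl,\infty))\subset\gH_{>\gl}$.
\end{lemma}

\begin{proof}
Let $\mu\ge\gl$, $k\in\dom(\wt A)$ and $f:=P_{\le\gl}k$. Since the potential of $A_{\le\gl}$ is bounded, $f\in W^{2,2}(\R_+,\cH)$ and
\[
w:=P_{\le\gl}(\wt A-\mu)k=-f''-(\mu-T)f.
\]
The function $e(x):=\|f'(x)\|^2+((\mu-T)f(x),f(x))$ is integrable and satisfies $e'(x)=-2\re(w(x),f'(x))$. Consequently,
\begin{equation}\label{energy}
\|f'(x)\|^2+(\mu-\gl)\|f(x)\|^2\le e(x)\le2\|(\wt A-\mu)k\|\,\|f'\|,\qquad x\ge0 .
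\end{equation}
If $k\in\ker(\wt A-\gl)$, then \eqref{energy} with $\mu=\gl$ gives $f'=0$. Hence $f=0$ and $k\in\gH_{>\gl}$.

Now fix $[\alpha,\beta]\subset(\gl,\infty)$. Let $\Delta\subset[\alpha,\beta]$ be an interval, $\mu\in\Delta$ and $k\in\ran E_{\wt A}(\Delta)$. The norms $\|f\|$ and $\|f''\|$, and hence $\|f'\|$, are bounded by a multiple of $\|k\|$. So \eqref{energy} yields $\|f(x)\|^2\le C|\Delta|\,\|k\|^2$ with $C$ independent of $\Delta$, $k$ and $x$. Take $g\in\gH_{\le\gl}$ supported in $[0,r]$ and put $k:=E_{\wt A}(\Delta)g$. From $\|k\|^2=(k,g)=(f,g)$ we get
\[
\|E_{\wt A}(\Delta)g\|^2\le Cr|\Delta|\,\|g\|^2 .
\]
Thus the spectral measure of $g$ is absolutely continuous on $(\gl,\infty)$, that is, $g\perp\gK((\gl,\infty))$. Such $g$ are dense in $\gH_{\le\gl}$.
\end{proof}

\begin{proposition}\label{prop.count}
For every $\gl\in\R$ one has $\dim\gK([\gl,\infty))\le\dim E_T((\gl,\infty))$.
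\end{proposition}

\begin{proof}
We may assume that $n:=\dim E_T((\gl,\infty))$ is finite. Let $\tau_1>\dots>\tau_m$ be the distinct eigenvalues of $T$ above $\gl$, and let $\tau_{m+1}:=\gl$. For $0\le l\le m$ put $\gH_l:=\gH_{>\tau_{l+1}}$ and $\gK_l:=\gK([\tau_{l+1},\infty))$, and let $\Pi_l$ be the projection onto $\gK_l$. By Lemma \ref{lem.closed}, $\gK_l\subset\gH_l$. In particular, $\gK_0=\gH_0=\{0\}$.

We claim that for $1\le l\le m$ and $g\in\dom(A)\cap\gH_l$
\begin{equation}\label{ind}
\bigl((\wt A-\tau_l)(I-\Pi_l)g,(I-\Pi_l)g\bigr)\ge\bigl((\tau_l-\wt A)k,k\bigr),\qquad k:=(\Pi_l-\Pi_{l-1})g .
\end{equation}
Since $k\in\gK([\tau_{l+1},\tau_l))$, the right-hand side is positive unless $k=0$.

We use induction on $l$. Write $g=g_1+g_2$ with $g_1\in\dom(A)\cap\gH_{l-1}$ and $g_2\in\dom(A)\cap\gH_{\{\tau_l\}}$. Then $(I-\Pi_{l-1})g=f+g_2$, where $f:=(I-\Pi_{l-1})g_1\in\gH_{l-1}$. We have $((\wt A-\tau_l)f,f)\ge0$. Indeed, $f=0$ for $l=1$, and for $l>1$ this follows from \eqref{ind} for $l-1$ because $\tau_l<\tau_{l-1}$. Moreover, $((A-\tau_l)g_2,g_2)\ge0$. The mixed terms vanish, since $\wt A\subset A^*$ and $\gH_{l-1}$ reduces $A^*$. So the form of $\wt A-\tau_l$ is non-negative on the vector $(I-\Pi_{l-1})g=(I-\Pi_l)g+k$. As $\gK_l$ reduces $\wt A$, this is \eqref{ind}.

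If $g\in\dom(A)\cap\gK_l$, then \eqref{ind} forces $k=0$, that is, $g\in\gK_{l-1}$. Hence $\dom(A)\cap\gK_m=\{0\}$. Since $(\wt A+i)^{-1}$ leaves $\gK_m$ invariant, it follows that $\ran(A+i)\cap\gK_m=\{0\}$. But $\gK_m\subset\gH_{>\gl}$, and $\ran(A_{>\gl}+i)$ has codimension $n$ in $\gH_{>\gl}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}(i)]
Let $Q$ be an absolutely continuous operator with multiplicity $N_{\wt A}-N_D$ on $(-\infty,t_1)$ and zero elsewhere. Let $R$ be the direct sum of $Q$ and the singular part of $\wt A$. Above $t_1$ we have $N_{\wt A}=N_D=\infty$ a.e.\ by Proposition \ref{prop.wave}. Hence $\wt A\cong A^D\oplus R$. For $\gl<t_2$ the right-hand side of \eqref{count} is infinite. For $\gl\ge t_2\ge t_1$ we have $E_Q([\gl,\infty))=0$, and Proposition \ref{prop.count} applies.
\end{proof}

\section{Realizations of prescribed spectral type}

\subsection{Summands of small norm}

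Assume in this subsection that $T\ge\tau>0$, so that $A^D\ge\tau$. We use the boundary triplet of the Krein-Vi\v{s}ik-Birman theory,
\begin{equation}\label{triplet}
\gN:=\ker(A^*),\qquad\gG_0f:=f-(A^D)^{-1}A^*f,\qquad\gG_1f:=P_\gN A^*f,
\end{equation}
for which $A_0=A^D$. The map $h\mapsto\sqrt2\,T^{1/4}e^{-x\sqrt T}h$ is unitary from $\cH$ onto $\gN$. If we identify the two spaces in this way, then
\begin{equation}\label{weyl}
\gamma(z)h=\sqrt2\,T^{1/4}e^{-x\sqrt{T-z}}h,\qquad M(z)=m(T,z),
\end{equation}
where the square roots have non-negative real parts and
\[
m(t,z):=\frac{2z\sqrt t}{\sqrt t+\sqrt{t-z}}=2\sqrt t\,\bigl(\sqrt t-\sqrt{t-z}\,\bigr).
\]
For bounded $T$ this follows from $M(z)=zP_\gN\gamma(z)$ by integration in $x$. The general case follows by taking direct sums.

The function $m(t,z)=2z/(1+\sqrt{1-z/t})$ is jointly continuous in $1/t\in[0,1/\tau]$ and $z\in\overline{\C}_+$. Hence $M(\cdot)$ extends to a norm continuous function on $\overline{\C}_+$. For $\gl>0$ one has $m(t,\gl)\ge\gl$ if $t\ge\gl$, and $\re m(t,\gl+i0)=2t$ if $t<\gl$. Therefore
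\begin{equation}\label{reM}
\re M(\gl+i0)\ge\tau/2,\qquad\gl\ge\tau/2 .
\end{equation}

\begin{proposition}\label{prop.small}
Let $T\ge\tau>0$, $\dim\cH=\infty$, and let $R=R^*\in[\cK]$ satisfy $\|R\|\le\tau/11$. Then there is a realization $\wt A\cong A^D\oplus R$.
\end{proposition}

\begin{proof}
(a) We construct an isometry $J:\cK\to\gH$ with $A^*J=JR$. For $C\in[\cK,\gN]$ put
\[
J_C:=\sum_{n=0}^\infty(A^D)^{-n}CR^n .
\]
Then $\|J_C-C\|\le\|C\|/10$ and $J_C=C+(A^D)^{-1}J_CR$. Hence $\ran(J_C)\subset\dom(A^*)$, $A^*J_C=J_CR$ and $\gG_0J_C=C$. The sesquilinear map $q(C_1,C_2):=J_{C_1}^*J_{C_2}-C_1^*C_2$ satisfies $\|q(C_1,C_2)\|\le\frac14\|C_1\|\,\|C_2\|$.

Since $\dim\gN=\infty$, there is an isometry $V:\cK\to\gN$. Put $C=V(I+X)$ with $X=X^*\in[\cK]$. Then $J_C^*J_C=I$ is equivalent to
\[
X=F(X):=-\tfrac12\bigl(X^2+q(V(I+X),V(I+X))\bigr).
\]
On the set of self-adjoint $X$ with $\|X\|\le\frac14$ we have $F(X)=F(X)^*$ and $\|F(X)\|\le\frac{29}{128}<\frac14$, and $F$ has Lipschitz constant at most $\frac9{16}$. So $F$ has a fixed point. We fix the corresponding $C$ and the isometry $J:=J_C$. Note that $C$ maps $\cK$ onto $\cE:=\ran(V)$ and $\|C^{-1}\|\le\frac43$.

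(b) Define $B:=P_\cE JRC^{-1}\in[\cE]$. Then $\|B\|<\tau/4$. The operator $B$ is self-adjoint because
\[
C^*BC=C^*JR=\bigl(J^*-RJ^*(A^D)^{-1}\bigr)JR=R-RJ^*(A^D)^{-1}JR
\]
is self-adjoint. Let $\wt A:=A_{\cE,B}$, cf.\ \eqref{AEB} and \eqref{triplet}. From $\gG_0J=C$ and $P_\cE\gG_1J=P_\cE JR=BC$ we get $\ran(J)\subset\dom(\wt A)$ and $\wt AJ=JR$. Thus $\ran(J)$ reduces $\wt A$, and $\wt A\cong L\oplus R$, where $L$ is the part of $\wt A$ in $\ran(J)^\perp$.

We show that $L\ge\tau$. Let $f\in\dom(L)$ and $k:=C^{-1}\gG_0f$. Then $g:=f-Jk$ lies in $\dom(\wt A)\cap\ker(\gG_0)\subset\dom(A^D)$. Hence
\[
0\le((A^D-\tau)g,g)=((L-\tau)f,f)+((R-\tau)k,k)\le((L-\tau)f,f).
\]

(c) By \eqref{reM}, $\re(M_\cE(\gl+i0)-B)\ge\tau/4$ for $\gl\in\Omega:=(\tau/2,\infty)$. So $B-M_\cE(\gl+i0)$ is boundedly invertible, and Proposition \ref{prop.mult} yields $N_{\wt A}=N_D$ a.e.\ on $\Omega$. Since $\gs(R)\cap\Omega=\emptyset$, and since $\gs(L)$ and $\gs(A^D)$ lie in $\Omega$, we get $L^{ac}\cong A^D$.

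It remains to exclude singular spectrum in $\Omega$. Let $g=\phi\otimes h$ with $\phi\in C_0^\infty(0,\infty)$ and $h\in\ran E_T([0,b])$ for some $b$. For non-real $\zeta$ the modulus of the integral kernel of $(l_D-\zeta)^{-1}$ at $(x,y)$ is at most $\min(x,y)$. Hence $((A^D-z)^{-1}g,g)$ is bounded on $\C_+$. By \eqref{weyl},
\[
\|\gamma(z)^*g\|\le\sqrt2\,b^{1/4}\|\phi\|_{L^1}\|h\|,\qquad z\in\C\setminus\R .
\]
By continuity, $(B-M_\cE(z))^{-1}$ is bounded on $\{\gl+iy:\gl\in\Delta,\ 0<y\le1\}$ for every compact $\Delta\subset\Omega$. Now \eqref{krein} shows that $((\wt A-z)^{-1}g,g)$ is bounded on these sets. So the spectral measure of $g$ is absolutely continuous on $\Omega$. Such $g$ are total in $\gH$, whence $L=L^{ac}\cong A^D$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{th1}(ii)--(iv)]
(ii) Suppose first that $E_R([t_2,\infty))=0$. Split $(-\infty,t_2)$ into disjoint intervals $[\mu_k-r_k,\mu_k+r_k)$, $k\in\N$, with $r_k>0$ and $\mu_k+11r_k<t_2$. Accordingly, $R=\bigoplus_kR_k$ with $\|R_k-\mu_k\|\le r_k$.

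There are mutually orthogonal non-zero subspaces $\cF_j$, $j\in\N$, which reduce $T$ and satisfy $\inf\gs(T\upharpoonright\cF_j)\to t_2$. Indeed, if $t_2$ is an eigenvalue of infinite multiplicity, we take orthogonal lines in its eigenspace. Otherwise distinct points of $\gs(T)$ tend to $t_2$, and we take the spectral subspaces of small disjoint neighbourhoods of these points.

Divide $\N$ into infinitely many infinite sets, and discard finitely many elements of each set. Summing the $\cF_j$ over these sets we obtain mutually orthogonal infinite dimensional reducing subspaces $\cG_k$ with $T\upharpoonright\cG_k\ge\mu_k+11r_k$.

Apply Proposition \ref{prop.small} to $(T-\mu_k)\upharpoonright\cG_k$ and $R_k-\mu_k$ with $\tau=11r_k$, and shift back by $\mu_k$. This gives a realization in $L^2(\R_+,\cG_k)$ which is unitarily equivalent to the direct sum of $R_k$ and the Dirichlet realization in that space. On the orthogonal complement of all these spaces take the Dirichlet realization. The direct sum of all these operators is a realization unitarily equivalent to $A^D\oplus R$.

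In general, $R$ has in addition finitely many eigenvalues $\gl_1\ge\dots\ge\gl_m\ge t_2$, counted with multiplicity. Above $t_2$ the operator $T$ is pure point, and $\dim E_T((\gl_j,\infty))\ge j$ by \eqref{count}. So we can successively choose orthonormal eigenvectors $e_1,\dots,e_m$ of $T$ with eigenvalues $\theta_j>\gl_j$. In $L^2(\R_+)\otimes e_j$ we impose the condition $f'(0)=-\sqrt{\theta_j-\gl_j}\,f(0)$. The resulting scalar operator is unitarily equivalent to the direct sum of $l_D+\theta_j$ and the simple eigenvalue $\gl_j$. Removing $e_1,\dots,e_m$ from $\cH$ does not change $t_2$, so the first part of the proof takes care of the rest of $R$.

(iii) If $T$ is unbounded, then both conditions in (ii) are void. If $T$ is bounded and $\dim E_T((t_2,\infty))<\infty$, then the second condition follows from \eqref{count} with $\gl=t_2$.

(iv) Necessity is Proposition \ref{prop.wave}. For sufficiency apply (ii) to an absolutely continuous $R$ with multiplicity $N-N_D$ on $(-\infty,t_1)$ and zero elsewhere.
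\end{proof}

\begin{remark}\label{rem.ex}
The finiteness assumption in Theorem \ref{th1}(ii) cannot simply be omitted. Let $Te_j=\theta_je_j$ for an orthonormal basis $\{e_j\}$, where $\theta_j$ decreases strictly to $0$. Let $R$ be pure point with simple eigenvalues $-1$ and $\gl_j\in(\theta_{j+1},\theta_j)$, $j\in\N$. Then \eqref{count} holds. Suppose that a realization has all these eigenvalues. The $e_j$-component of an eigenfunction with eigenvalue $\gl$ is a multiple of the positive function $e^{-x\sqrt{\theta_j-\gl}}$ if $\gl<\theta_j$, and it vanishes otherwise. By orthogonality and induction on $j$, the eigenfunction for $\gl_j$ has only an $e_j$-component. But then all components of the eigenfunction for $-1$ vanish, which is impossible.
\end{remark}

\section{Compact perturbations of realizations}

\subsection{The boundary essential spectrum}

\begin{lemma}\label{lem.dec}
Let $\wt A$ be a realization and $a<t_1$. Then

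{\rm(i)} $\Sigma(\wh A)=\Sigma(\wt A)$ for every realization $\wh A$ satisfying \eqref{comp};

{\rm(ii)} there is a self-adjoint extension $L$ of $A_{>a}$ such that $U(\wt A)-U(A^D_{\le a}\oplus L)$ has finite rank;

{\rm(iii)} for every such $L$ one has $\Sigma(\wt A)\cap(-\infty,a)=\gs_\ess(L)\cap(-\infty,a)$. In particular, $\Sigma(\wt A)$ is closed in $(-\infty,t_1)$.
\end{lemma}

\begin{proof}
(i) Let $\gl$ and $f_n$ be as in Definition \ref{defSigma}, and put $g_n:=(\gl-i)(\wh A-i)^{-1}f_n$. Since $(\gl-i)(\wt A-i)^{-1}f_n-f_n\to0$ and $f_n\to0$ weakly, \eqref{comp} gives $g_n-f_n\to0$. Moreover, $(\wh A-\gl)g_n=(\gl-i)(f_n-g_n)\to0$. Normalizing $g_n$ we get $\gl\in\Sigma(\wh A)$. The converse inclusion follows by symmetry.

(ii) We have $\gN_\pm=\gN_\pm'\oplus\gN_\pm''$, where $\gN'_\pm\subset\gH_{\le a}$ and $\gN_\pm''\subset\gH_{>a}$ are the deficiency subspaces of $A_{\le a}$ and $A_{>a}$. The spaces $\gN_\pm'$ are finite dimensional. Both $U(\wt A)$ and $U(A^D)$ map $\gN_+'$ isometrically into $\gN_-$. Hence there is a unitary operator $W$, equal to the identity on the orthogonal complement of a finite dimensional subspace of $\gN_-$, such that $WU(\wt A)=U(A^D)$ on $\gN_+'$. Then $WU(\wt A)$ is the Cayley transform of a realization. It agrees with $U(A^D)$ on $\gH_{\le a}$, so this realization has the form $A^D_{\le a}\oplus L$.

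(iii) By (i) we may assume that $\wt A=A^D_{\le a}\oplus L$. Let $\gl<a$. If $\gl\in\Sigma(\wt A)$, then $P_{>a}f_n$ is a singular sequence for $L$ at $\gl$.

Conversely, let $f_n$ be a normalized singular sequence for $L$ at $\gl$. Let $a<b<t_1$ and $g_n:=P_{\le b}f_n=P_{(a,b]}f_n$. Then $w_n:=(A^*-\gl)g_n\to0$. The vectors $g_n-(A^D_{(a,b]}-\gl)^{-1}w_n$ tend to zero weakly and lie in the finite dimensional space $\ker(A_{(a,b]}^*-\gl)$. Hence $\|g_n\|\to0$, and $\gl\in\Sigma(\wt A)$.
\end{proof}

\begin{proposition}\label{prop.nec}
For every realization $\wt A$ one has $N_{\wt A}=N_D$ a.e.\ on $\R\setminus\Sigma(\wt A)$.
\end{proposition}

\begin{proof}
Above $t_1$ both functions are infinite a.e.\ by Proposition \ref{prop.wave}. Let $a<t_1$ and let $L$ be as in Lemma \ref{lem.dec}. By \eqref{ND}, the multiplicity of $A^D_{\le a}$ equals $N_D$ on $(-\infty,a)$. So the Kato-Rosenblum theorem gives $N_{\wt A}=N_D+N_L$ a.e.\ on $(-\infty,a)$. Since $N_L$ vanishes a.e.\ outside $\gs_\ess(L)$, it remains to use Lemma \ref{lem.dec}(iii) and to let $a\uparrow t_1$.
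\end{proof}

\subsection{The Weyl-von Neumann theorem for realizations}

The next lemma turns a perturbation of a spectral subspace into a change of the boundary condition.

\begin{lemma}\label{lem.lift}
Let $S\ge a$ be a densely defined closed symmetric operator and let $L$ be a self-adjoint extension of $S$. Let $\delta\subset(-\infty,a)$ be compact, $E:=E_L(\delta)$, and let $P$ be the projection onto $\ker(S^*-i)$. Then there is a constant $c$ with the following property. For every $X=X^*=EXE\in\gS_p$ there is $Y=Y^*=PYP$ such that
\[
EYE=X,\qquad\|Y\|_p\le c\,\|X\|_p .
\]
\end{lemma}

\begin{proof}
The function $g(t):=(t-a)/(1+t^2)$ is bounded, and $g\le-\eta$ on $\delta$ for some $\eta>0$. Let $k\in\ran(E)$ be a unit vector. Then $k-Pk=(S+i)f$ for some $f\in\dom(S)$, and $f=(L+i)^{-1}(k-Pk)$. Therefore
\[
0\le((S-a)f,f)=\bigl(g(L)(k-Pk),k-Pk\bigr)\le-\eta+2\|g\|_\infty\|Pk\| .
\]
So $EPE$ has a bounded inverse $G$ on $\ran(E)$. We extend $G$ by zero and put $Y:=PGXGP$.
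\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
The implication (ii)$\Rightarrow$(i) is trivial. The implication (i)$\Rightarrow$(iii) follows from Propositions \ref{prop.wave} and \ref{prop.nec}, applied to $\wh A$, and Lemma \ref{lem.dec}(i).

We prove (iii)$\Rightarrow$(ii). It suffices to consider $1<p\le2$ and $\varepsilon\le1$. Then $\|\cdot\|_2\le\|\cdot\|_p$. Put $\Sigma:=\Sigma(\wt A)$ and $\nu:=N-N_D$ on $(-\infty,t_1)$, so that $\nu=0$ a.e.\ outside $\Sigma$. Write $(-\infty,t_1)$ as a union of compact intervals $\Delta_k$, $k\in\N$, with non-empty and pairwise disjoint interiors $\Omega_k$. We construct realizations $L_0=\wt A,L_1,L_2,\dots$ such that $L_k$ has multiplicity $N$ on $\Omega_k$ and the later steps do not destroy this property. We write $U_k:=U(L_k)$.

\smallskip
(a) \emph{Construction of $L_k$.} Suppose that $L_{k-1}$ is a realization with $U_{k-1}-U_0\in\gS_p$. Then $\Sigma(L_{k-1})=\Sigma$. Put $\delta:=\Delta_1\cup\dots\cup\Delta_k$ and fix $a$ with $\max\delta<a<t_1$. By Lemma \ref{lem.dec} there is a realization $L'=A^D_{\le a}\oplus L$ whose Cayley transform $U'$ differs from $U_{k-1}$ by a finite rank operator. Let
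\[
\rho:=1+\|U'-U_0\|_2+\|U'-U_{k-1}\|_2<\infty .
\]

Let $R$ be the part of $L$ in $\cK:=\ran E_L(\Delta_k)$. Let $Q$ be an absolutely continuous operator with multiplicity $\nu$ on $\Delta_k$ and zero elsewhere. By Lemma \ref{lem.dec}(iii), $\gs(Q)\subset\overline{\Sigma\cap\Omega_k}\subset\gs_\ess(R)$. Lemma \ref{lem.WvN} provides a self-adjoint operator $R^\sharp$ in $\cK$ with $(R^\sharp)^{ac}\cong Q$ and with $\|R^\sharp-R\|_p$ as small as we please.

Let $L^\sharp$ be obtained from $L'$ by replacing the summand $R$ by $R^\sharp$. This operator need not be a realization, but
\begin{equation}\label{sharp}
N_{L^\sharp}=N_D+\nu=N\quad\text{a.e.\ on }\Omega_k .
\end{equation}
Taking the principal logarithm of $U(R)^*U(R^\sharp)$ we can write $U(L^\sharp)=U'e^{iX}$, where $X=X^*=P_\cK XP_\cK$ and $\|X\|_p\le\pi\|R^\sharp-R\|_p$.

Apply Lemma \ref{lem.lift} to $S=A_{>a}$, $L$, $\delta$ and $X$, and extend the resulting $Y$ by zero to $\gH$. Then $Y=P_{\gN_+}YP_{\gN_+}$. Since both $X$ and $Y$ act in $\gH_{>a}$, the identity $EYE=X$ implies
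\begin{equation}\label{XY}
\varphi(L')Y\varphi(L')=\varphi(L')X\varphi(L'),\qquad\varphi\in C_0^\infty(\Omega_j),\quad j\le k .
\end{equation}
Neither $\rho$ nor the constant in Lemma \ref{lem.lift} depends on $R^\sharp$. So we can choose $R^\sharp$ such that
\begin{equation}\label{smallY}
\rho\,\|Y\|_p\le2^{-k}\varepsilon .
\end{equation}
We define $L_k$ by $U_k:=U_{k-1}e^{iY}$. By Subsection \ref{sec.cayley} it is a realization, and $\|U_k-U_{k-1}\|_p\le2^{-k}\varepsilon$.

\smallskip
(b) \emph{The multiplicity of $L_k$ on $\Omega_k$.} Since $X,Y\in\gS_2$ and $U_{k-1}-U'$ has finite rank,
\[
U_k-U(L^\sharp)-iU'(Y-X)\in\gS_1 .
\]
As $U'$ commutes with $\varphi(L')$, \eqref{XY} shows that $\varphi(L')(U_k-U(L^\sharp))\varphi(L')\in\gS_1$ for all $\varphi\in C_0^\infty(\Omega_k)$. By Lemma \ref{lem.local} and \eqref{sharp},
\begin{equation}\label{Nk}
N_{L_k}=N\quad\text{a.e.\ on }\Omega_k .
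\end{equation}

\smallskip
(c) \emph{The effect of the $k$-th step on $\Omega_j$, $j<k$.} Let $\varphi\in C_0^\infty(\Omega_j)$. Since $\Omega_j\cap\Delta_k=\emptyset$, we have $\varphi(L')X=0$. So $\varphi(L')U'Y\varphi(L')=0$ by \eqref{XY}, and \eqref{lip} gives
\[
\|\varphi(L_0)U'Y\varphi(L_0)\|_1\le2\|\varphi\|_\infty\|\varphi(L_0)-\varphi(L')\|_2\|Y\|_2\le2\|\varphi\|_\infty c_\varphi\,\rho\,\|Y\|_2 .
\]
Furthermore,
\[
\|U_k-U_{k-1}-iU'Y\|_1\le\|U_{k-1}-U'\|_2\|Y\|_2+\tfrac12\|Y\|_2^2\le2\rho\,\|Y\|_2 .
\]
Together with \eqref{smallY} this yields
\begin{equation}\label{summable}
\|\varphi(L_0)(U_k-U_{k-1})\varphi(L_0)\|_1\le C_\varphi2^{-k},\qquad k>j,
\end{equation}
where $C_\varphi$ depends only on $\varphi$.

\smallskip
(d) \emph{Passage to the limit.} The sequence $U_k-U_0$ converges in $\gS_p$. The limit of $U_k$ is unitary and extends the Cayley transform of $A$. Hence it equals $U(\wh A)$ for a realization $\wh A$, and
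\[
\|(\wh A-i)^{-1}-(\wt A-i)^{-1}\|_p=\tfrac12\|U(\wh A)-U_0\|_p<\varepsilon .
\]
Fix $j$. Summing \eqref{summable} over $k>j$ we get $\varphi(L_0)(U(\wh A)-U_j)\varphi(L_0)\in\gS_1$ for all $\varphi\in C_0^\infty(\Omega_j)$. By Lemma \ref{lem.local} and \eqref{Nk}, $N_{\wh A}=N_{L_j}=N$ a.e.\ on $\Omega_j$. Thus $N_{\wh A}=N$ a.e.\ below $t_1$. Above $t_1$ both functions are infinite a.e.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
If $\Sigma(\wt A)$ is a null set, then $N_D$ is the only function allowed by Theorem \ref{th2}(iii). Otherwise $N_D$ and $N_D+\chi_{\Sigma(\wt A)}$ are both allowed. They differ on a set of positive measure because $N_D$ is finite on $\Sigma(\wt A)$.

For $\wt A=A^D$, $A^N$, $A^K$ we may take $L=A^D_{>a}$, $A^N_{>a}$, $A^K_{>a}$ in Lemma \ref{lem.dec}, since $A_{\le a}$ has finite deficiency indices. By \eqref{NK} the spectrum of $L$ lies in $[a,\infty)$ in the first two cases and in $\{0\}\cup[a,\infty)$ in the third. Hence $\Sigma(A^D)=\Sigma(A^N)=\emptyset$ and $\Sigma(A^K)\subset\{0\}$.
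\end{proof}

\begin{remark}
Steps (a)--(d) remain valid for any densely defined closed symmetric operator $S\ge a$ and any self-adjoint extension $\wt S$, with a simplification. One replaces $t_1$ by $a$, $N_D$ by $0$ and $\Sigma$ by $\gs_\ess(\wt S)\cap(-\infty,a)$, and one takes $L'=L=L_{k-1}$. Thus the $ac$-multiplicity on $\gs_\ess(\wt S)\cap(-\infty,a)$ can be prescribed arbitrarily by passing to another extension whose resolvent is arbitrarily close to that of $\wt S$ in $\gS_p$, $p>1$. This is a version of Brasche's theorem for $ac$-parts in which the resolvent difference is controlled.
\end{remark}

\subsection{Application}

Let $q\in L^\infty(\R^n)$, $q\ge0$, and consider
\[
\cL:=-\frac{\partial^2}{\partial x^2}-\Delta_y+q(y),\qquad(x,y)\in\R_+\times\R^n .
\]
The closure of $\cL\upharpoonright C_0^\infty(\R^{n+1}_+)$ is the operator $A$ with $T=-\Delta_y+q$ in $\cH=L^2(\R^n)$. Its Dirichlet and Neumann realizations are $A^D$ and $A^N$, see \cite[Proposition 5.11]{MN12}.

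\begin{proposition}
{\rm(i)} Up to unitary equivalence, the self-adjoint realizations of $\cL$ are exactly the operators $A^D\oplus R$ with $R=R^*$ arbitrary.

{\rm(ii)} If the resolvent of a realization $\wt A$ differs from that of $A^N$ by a compact operator, then $\wt A^{ac}\cong A^D$. This holds whether or not $-\Delta_y+q$ has eigenvalues below its essential spectrum.

{\rm(iii)} Let $q=0$. A self-adjoint operator $L$ is unitarily equivalent to a realization if and only if $N_L=\infty$ a.e.\ on $(0,\infty)$. The $ac$-part of a realization $\wt A$ is stable under all perturbations \eqref{comp} if and only if $\gs_\ess(\wt A)\cap(-\infty,0)$ is a null set.
\end{proposition}

\begin{proof}
Since $T$ is unbounded, (i) follows from Theorem \ref{th1}(iii). Statement (ii) is contained in Corollary \ref{cor1}. For $q=0$ we have $t_0=t_1=0$, so $N_D$ is infinite on $(0,\infty)$ and zero elsewhere. If $N_L=\infty$ a.e.\ on $(0,\infty)$, then $L\cong A^D\oplus L$. Hence (iii) follows from (i) and Corollary \ref{cor1}.
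\end{proof}

\begin{remark}
Instability occurs already for local boundary conditions. For $q=0$ and $\varkappa>0$ the Robin condition $\partial_xf=-\varkappa f$ at $x=0$ gives a realization $\wt A\cong A^D\oplus(T-\varkappa^2)$ with $\Sigma(\wt A)=[-\varkappa^2,0)$. By Theorem \ref{th2}, an arbitrarily small $\gS_p$-perturbation of the resolvent within the class of realizations can give this band of surface waves any $ac$-multiplicity, including zero.
\end{remark}

\appendix
\section{Appendix: Two perturbation lemmas}

\subsection{Locally trace class perturbations}

Every $\varphi\in C_0^\infty(\R)$ is a smooth function of $(t-i)/(t+i)$ on the unit circle. So $\varphi(L)=\sum_{n\in\mathbb Z}c_nU(L)^n$ with $c_\varphi:=\sum_n|nc_n|<\infty$. Hence, for any self-adjoint $L_1$ and $L_2$,
\begin{equation}\label{lip}
\|\varphi(L_1)-\varphi(L_2)\|_2\le c_\varphi\|U(L_1)-U(L_2)\|_2 .
\end{equation}
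The following lemma is a variant of Birman's local criterion \cite{Bir68}.

\begin{lemma}\label{lem.local}
Let $L_0,L_1,L_2$ be self-adjoint operators whose Cayley transforms $U_0,U_1,U_2$ differ by Hilbert-Schmidt operators, and let $\Omega\subset\R$ be open. If
\[
\varphi(L_0)(U_2-U_1)\varphi(L_0)\in\gS_1\quad\text{for all }\varphi\in C_0^\infty(\Omega),
\]
then $N_{L_1}=N_{L_2}$ a.e.\ on $\Omega$.
\end{lemma}

\begin{proof}
Let $\varphi\in C_0^\infty(\Omega)$, $\psi(t):=(t+i)\varphi(t)$ and $J:=\varphi(L_2)\varphi(L_1)$. Then
\[
L_2J-JL_1=\tfrac1{2i}\,\psi(L_2)(U_2-U_1)\psi(L_1).
\]
By \eqref{lip}, replacing $\psi(L_1)$ and $\psi(L_2)$ by $\psi(L_0)$ changes the right-hand side by a trace class operator. So $L_2J-JL_1\in\gS_1$, and Pearson's theorem applies.

Since $J-\varphi(L_1)^2$ is compact, $e^{itL_2}e^{-itL_1}\varphi(L_1)^2f$ converges as $t\to\infty$ for every $f$ in the absolutely continuous subspace of $L_1$. The vectors $\varphi(L_1)^2f$ are dense in the part of that subspace which corresponds to $\Omega$. The limit is therefore an intertwining isometry on this part, and $N_{L_1}\le N_{L_2}$ a.e.\ on $\Omega$. The opposite inequality follows by symmetry.
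\end{proof}

\subsection{Prescribing the absolutely continuous part}

\begin{lemma}\label{lem.WvN}
Let $R$ and $Q$ be bounded self-adjoint operators, let $Q$ be absolutely continuous, and let $\gs(Q)\subset\gs_\ess(R)$. Then for every $p>1$ and $\eta>0$ there is a self-adjoint operator $R^\sharp$ with $\|R^\sharp-R\|_p<3\eta$ and $(R^\sharp)^{ac}\cong Q$.
\end{lemma}

\begin{proof}
We need the Weyl-von Neumann-Kuroda theorem \cite[Theorem X.2.3]{Ka76} in the following form: every bounded $H=H^*$ lies at $\gS_p$-distance less than $\eta$ from a diagonal operator whose eigenvalues belong to $\gs(H)$. We recall the standard dyadic argument, cf.\ \cite{Voi79}.

By taking direct sums we may assume that $H$ has a cyclic vector $\xi$. Divide a half-open interval of length $\ell$ containing $\gs(H)$ into $2^n$ equal half-open intervals $\Delta$. Let $F_n$ be the projection onto the span of the vectors $E_H(\Delta)\xi$. Let $H_n:=\sum_\Delta h_\Delta E_H(\Delta)$, where $h_\Delta\in\Delta\cap\gs(H)$ and the sum runs over the intervals meeting $\gs(H)$. Then $F_n\uparrow I$, $\rank F_n\le2^n$, $\|H-H_n\|\le\ell2^{-n}$, and $H_n$ commutes with $F_n$ and $F_{n+1}$. The operator
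\[
H_mF_m+\sum_{n\ge m}H_n(F_{n+1}-F_n)
\]
is diagonal with eigenvalues in $\gs(H)$. Its $\gS_p$-distance from $H$ is at most $2\ell\sum_{n\ge m}2^{-n}2^{(n+1)/p}$, which tends to zero as $m\to\infty$.

Let $R_1$ and $Q_1$ be such approximations of $R$ and $Q$, with eigenvalues $r_m$ and $q_n$. Since $q_n\in\gs_\ess(R)=\gs_\ess(R_1)$, there are distinct indices $m(n)$ with $\sum_n|r_{m(n)}-q_n|<\eta$. Identify the $n$-th eigenvector of $Q_1$ with the $m(n)$-th eigenvector of $R_1$. Define $R^\sharp$ as $Q$ on the closed span of these vectors and as $R_1$ on its orthogonal complement.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABMN05} S.~Albeverio, J.~F.~Brasche, M.~M.~Malamud, H.~Neidhardt, Inverse spectral theory for symmetric operators with several gaps: scalar-type Weyl functions, \emph{J. Funct. Anal.} 228 (2005), 144--188.

\bibitem{ABN98} S.~Albeverio, J.~F.~Brasche, H.~Neidhardt, On inverse spectral theory for self-adjoint extensions: mixed types of spectra, \emph{J. Funct. Anal.} 154 (1998), 130--173.

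\bibitem{BK22} J.~Behrndt, A.~Khrabustovskyi, Construction of self-adjoint differential operators with prescribed spectral properties, \emph{Math. Nachr.} 295 (2022); arXiv:1911.04781.

\bibitem{Bir68} M.~Sh.~Birman, A local criterion for the existence of wave operators, \emph{Izv. Akad. Nauk SSSR Ser. Mat.} 32 (1968), 914--942.

\bibitem{Bra04} J.~F.~Brasche, Spectral theory for self-adjoint extensions, in: \emph{Spectral Theory of Schr\"odinger Operators}, Contemp. Math. 340, Amer. Math. Soc., 2004, 51--96.

\bibitem{BNW93} J.~F.~Brasche, H.~Neidhardt, J.~Weidmann, On the point spectrum of self-adjoint extensions, \emph{Math. Z.} 214 (1993), 343--355.

\bibitem{DM91} V.~A.~Derkach, M.~M.~Malamud, Generalized resolvents and the boundary value problems for Hermitian operators with gaps, \emph{J. Funct. Anal.} 95 (1991), 1--95.

\bibitem{Fra03} R.~L.~Frank, On the scattering theory of the Laplacian with a periodic boundary condition. I. Existence of wave operators, \emph{Doc. Math.} 8 (2003), 547--565.

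\bibitem{Gor71} M.~L.~Gorbachuk, Self-adjoint boundary problems for a second-order differential equation with unbounded operator coefficient, \emph{Funct. Anal. Appl.} 5 (1971), 9--18.

\bibitem{GG91} V.~I.~Gorbachuk, M.~L.~Gorbachuk, \emph{Boundary Value Problems for Operator Differential Equations}, Kluwer, Dordrecht, 1991.

\bibitem{JL00} V.~Jak\v{s}i\'c, Y.~Last, Corrugated surfaces and a.c.\ spectrum, \emph{Rev. Math. Phys.} 12 (2000), 1465--1503.

\bibitem{Ka76} T.~Kato, \emph{Perturbation Theory for Linear Operators}, 2nd ed., Springer, Berlin, 1976.

\bibitem{Kre47} M.~G.~Krein, The theory of self-adjoint extensions of semi-bounded Hermitian transformations and its applications. I, \emph{Mat. Sbornik} 20 (1947), 431--495.

\bibitem{MN11} M.~M.~Malamud, H.~Neidhardt, On the unitary equivalence of absolutely continuous parts of self-adjoint extensions, \emph{J. Funct. Anal.} 260 (2011), 613--638.

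\bibitem{MN12} M.~M.~Malamud, H.~Neidhardt, Sturm-Liouville boundary value problems with operator potentials and unitary equivalence, \emph{J. Differential Equations} 252 (2012), 5875--5922; arXiv:1102.3849.

\bibitem{Mic23} A.~Michelangeli, On creating new essential spectrum by self-adjoint extension of gapped operators, arXiv:2304.02579.

\bibitem{RS79} M.~Reed, B.~Simon, \emph{Methods of Modern Mathematical Physics III: Scattering Theory}, Academic Press, New York, 1979.

\bibitem{Voi79} D.~Voiculescu, Some results on norm-ideal perturbations of Hilbert space operators, \emph{J. Operator Theory} 2 (1979), 3--37.

\end{thebibliography}

\end{document}
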